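# Sharp thresholds and drifting ground states for bistable equations in a half-space of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lou, Zhou and Giletti proved a sharp vanishing–transition–spreading trichotomy for a bistable equation on the half-line with a Robin condition and compactly supported data. We prove the trichotomy in every dimension, for all bounded nonnegative data whose upper limit at infinity is below the unstable zero. Transition solutions asymptotically have a single bump. In dimension $N\ge2$ the bump can escape from the boundary if and only if $b\sqrt{-f'(0)}<1$, and we find its law of motion. In $\mathbb R^N$ we obtain a sharp threshold and convergence to a ground state without compact support or symmetry.

## 1. Results

Let $N\ge1$ and $0\le b<\infty$. Let $\Omega$ be $\mathbb H=\{x_N>0\}$ or $\mathbb R^N$. We study
$$u_t=\Delta u+f(u)\ \text{ in }\Omega,\qquad u=b\,\partial_Nu\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0 .$$

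We assume hypothesis (F) of [CLZG]:

- $f\in C^1([0,\infty))$, $f(0)=0$, and $f'(0)=-\lambda^2$ with $\lambda>0$;
- $f<0$ on $(0,\alpha)\cup(1,\infty)$, $f>0$ on $(\alpha,1)$, and $\inf f'>-\infty$;
- $G(s)=-\int_0^sf$ vanishes at some $\theta\in(\alpha,1)$.

The data belong to
$$X=\{u_0\in L^\infty(\Omega):\ u_0\ge0,\ \limsup_{|x|\to\infty}u_0<\alpha\}.$$

Steady states are understood to be bounded and nonnegative. An *active state* is an increasing steady state $\Phi(x_N)$ with limit $1$. There is a smallest one, $\Phi_-$, and a largest one, $\Phi_+$. They coincide if $b=0$. In $\mathbb R^N$ we put $\Phi_\pm=1$. Comparison with constant data gives $\limsup_{t\to\infty}u\le\Phi_+$.

A solution *vanishes* if $\|u(t)\|_\infty\to0$. It *spreads* if $\liminf_{t\to\infty}u\ge\Phi_-$ locally uniformly. A solution with datum in $X$ that does neither is a *transition solution*.

A *ground state* is a positive steady state tending to $0$ at infinity. Ground states of $\mathbb R^N$ are radial about some point, with negative radial derivative [LN]. Let $\mathcal V$ be the set of those centred at $0$. We do not assume that they are unique or nondegenerate.

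### Previous results

On the half-line, Chen, Lou, Zhou and Giletti [CLZG], extending Fašangová and Feireisl [FF], proved the sharp trichotomy for compactly supported data. They also obtained the logarithmic drift for $f\in C^2$ and $b\lambda<1$. In higher-dimensional half-spaces, Berestycki and Graham [BG] treated invasion and its speed for $b=0$, and left the bistable Robin problem open.

On $\mathbb R$, sharp thresholds are known for compactly supported data [DM] and for data tending to zero [MP]; see [P2] for families with other limits at infinity. In $\mathbb R^N$ with $N\ge2$, they are known for compactly supported data [P1] and for radially decreasing $L^2$ data [MZ]. Convergence to a steady state is known for compactly supported data [DP], for radial data with a linearly stable limit [P3], and for solutions *assumed* to decay in space uniformly in time [FP].

### New results

**Theorem 1 (sharp threshold).** *Two distinct transition solutions cannot have ordered initial data.*

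*Consequently, let $0\le\phi\in L^\infty(\Omega)$ be nonzero and tend to $0$ at infinity. There is $\sigma^*\in(0,\infty)$ such that the solution with datum $\sigma\phi$ vanishes for $\sigma<\sigma^*$, spreads for $\sigma>\sigma^*$, and is a transition solution for $\sigma=\sigma^*$. The number $\sigma^*$ is continuous and nonincreasing in $(\phi,b)\in L^\infty\times[0,\infty)$.*

We call a solution in $\mathbb H$ *trapped* if it approaches, in $L^\infty$, a compact set of ground states of $\mathbb H$. It *drifts* if
$$\|u(\cdot,t)-V_t(\cdot-p(t))\|_\infty\to0,\qquad V_t\in\mathcal V,\qquad \xi(t):=p_N(t)\to\infty .$$

**Theorem 2 (one bump).** *Let $u$ be a transition solution.*

*(a) If $\Omega=\mathbb R^N$, then $u(\cdot,t)$ converges uniformly to a ground state.*

*(b) If $\Omega=\mathbb H$, every sequence $t_n\to\infty$ has a subsequence along which either $u(\cdot,t_n)$ converges uniformly to a ground state of $\mathbb H$, or $\|u(\cdot,t_n)-V(\cdot-y_n)\|_\infty\to0$ with $V\in\mathcal V$ and $(y_n)_N\to\infty$.*

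*(c) On the half-line, $u$ either converges uniformly to one ground state or drifts. Moreover, every spreading solution on the half-line with datum in $X$ converges locally uniformly to one active state.*

For $V\in\mathcal V$ put
$$a(V)=\int_{\mathbb R^N} e^{-\lambda y_N}\big(f(V)+\lambda^2V\big)\,dy,\qquad 
\Gamma(V)=\frac{1-b\lambda}{1+b\lambda}\Big(\frac{\lambda}{4\pi}\Big)^{\frac{N-1}2}\frac{a(V)^2}{2\|\partial_NV\|_2^2}.$$

**Theorem 3 (drift).** *Let $\Omega=\mathbb H$ and $f\in C^{1,\gamma}_{\rm loc}([0,\infty))$ for some $\gamma\in(0,1]$. If $N=1$, assume $b\lambda\ne1$.*

*(a) Every transition solution is trapped or drifts.*

*(b) Drifting solutions exist if and only if $b\lambda<1$. If $b=0$, all transition solutions drift.*

*(c) For a drifting solution, $p_1(t),\dots,p_{N-1}(t)$ converge, and*
$$\xi(t)=\frac1{2\lambda}\Big(\ln t-\frac{N-1}2\ln\ln t\Big)+O(1).$$
*If $V_t\to V$, which is automatic when $\mathcal V$ is finite, the $O(1)$ term converges to $\frac1{2\lambda}\ln\big((2\lambda)^{(N+1)/2}\Gamma(V)\big)$.*

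For $N=1$, Theorems 1 and 2 extend Theorem 1.1 of [CLZG] to non-compactly supported data. The supremum norm replaces the $H^2$ norm, since the data need not lie in $L^2$. Also, $\Gamma(V)$ is then their constant $c(b)$.

At $b\lambda=1$ drift can occur on the half-line [CLZG], whereas Theorem 3 excludes it for $N\ge2$. A related static effect for power nonlinearities appears in [BW]. A $\ln\ln t$ correction is known for two-solitons of the damped Klein–Gordon equation [CMYZ].

For $N\ge2$ we do not claim that a trapped solution has a single limit, and we do not identify the limit of a spreading solution when $\Phi_-\ne\Phi_+$.

## 2. Preliminaries

Solutions take values in $[0,\max(1,\|u_0\|_\infty)]$. Let $K$ be a Lipschitz constant of $f$ there. For $t\ge1$, Schauder estimates bound $u,u_t,\nabla u,D^2u$ in Hölder norms. A difference $w$ of two solutions satisfies $w_t=\Delta w+qw$, where $q$ is a difference quotient of $f$ and $|q|\le K$.

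Put $\lambda_-=0.9\lambda$ and $\lambda_+=1.1\lambda$. Fix $\delta\in(0,\alpha/3)$ with
$$-\lambda_+^2\le f'\le-\lambda_-^2\quad\text{on }[0,\delta].$$
Let $\Omega^*=\Omega$ if $b=0$, and $\Omega^*=\overline\Omega$ otherwise. Nonzero nonnegative solutions are positive on $\Omega^*$ for $t>0$.

A solution vanishes if and only if $\|u(t)\|_\infty<\alpha$ for some $t$. In particular, vanishing is an open condition.

On $H^1(\Omega)$ define
$$E(\psi)=\int_\Omega\Big(\tfrac12|\nabla\psi|^2+G(\psi)\Big)+\frac1{2b}\int_{\partial\Omega}\psi^2 .$$
If $b=0$, use $H^1_0$ and omit the boundary term. A steady state $U$ is *stable* if the second variation
$$Q_U(\zeta)=\int_\Omega\big(|\nabla\zeta|^2-f'(U)\zeta^2\big)+\frac1b\int_{\partial\Omega}\zeta^2$$
is nonnegative, with the same convention.

The first integral classifies one-dimensional steady states (see [CLZG, Lemma 2.2]). Each is constant, active, periodic, or a translate of the one-dimensional ground state. Those of the last two kinds have maximum at most $\theta$. On $\mathbb R$, the monotone ones are $0,\alpha,1$.

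**Lemma 1.**

*(a) The elements of $\mathcal V$ decay exponentially, uniformly, and $\mathcal V$ is compact in $L^\infty\cap H^1$.*

*(b) Ground states and nonconstant periodic one-dimensional states are unstable, also when regarded as functions of additional variables.*

*(c) Let $U$ be a steady state on a domain invariant under translations along $e$. If $\partial_eU\le0$ and $\partial_eU\not\equiv0$, then $U$ and $\lim_{s\to\infty}U(\cdot-se)$ are stable.*

*(d) Ordered ground states of the same domain coincide.*

*(e) Let $U$ be a ground state. Suppose that $w_n$ satisfy the boundary condition, $\|w_n\|_{H^1}=1$, $\|\Delta w_n+q_nw_n\|_2\to0$ and $\|q_n-f'(U)\|_\infty\to0$. Then a subsequence converges weakly to a nonzero $H^1$ solution of $\Delta w+f'(U)w=0$. The domains may also be half-spaces exhausting $\mathbb R^N$.*

*Proof.* (a) If $V_n=\delta$ at radii $r_n\to\infty$, translation gives a monotone steady state on $\mathbb R$ taking the value $\delta$. This is impossible. The maximum principle now gives uniform exponential decay. Since $\max V\ge\alpha$, compactness follows.

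(b) For a ground state take $\zeta=(\partial_1U)_-$. For a periodic state take $|U'|$ restricted to one interior nodal interval. Then $Q_U(\zeta)=0$. If $Q_U\ge0$, then $\zeta$ solves the linearized equation, contrary to the strong maximum principle. Multiplying a test function by a wide cutoff handles additional variables.

(c) The function $\varphi=-\partial_eU$ is a positive solution of the linearized problem. Thus $Q_U(\zeta)=\int\varphi^2|\nabla(\zeta/\varphi)|^2$ for $\zeta\in C_c^\infty(\Omega^*)$. Stability passes to limits.

(d) Suppose $U\le\tilde U$ and $U\ne\tilde U$. Then $U<\tilde U$ on $\Omega^*$, so $\max U<\max\tilde U$. For $N=1$ this is impossible, since both maxima equal $\theta$.

For $N\ge2$, consider the closed set of $s$ for which $U_s:=U(\cdot+se_1)\le\tilde U$. For such $s$ the inequality is strict on $\Omega^*$. For $s'$ near $s$ it therefore holds on the compact set $\{U_{s'}\ge\delta\}$, and then everywhere by the maximum principle. So it holds for all $s$, contradicting the decay of $\tilde U$.

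(e) Outside a fixed ball $B$ we have $q_n\le-\lambda^2/2$. Testing with $w_n$ gives $1\le C\int_Bw_n^2+o(1)$. Apply Rellich's theorem. ∎

The next lemma is a half-space version of an energy criterion used in [MZ].

**Lemma 2.** *If $u(\cdot,t_0)\ge\psi\ge0$ and $E(\psi)<0$, then $u$ spreads. There is $r_0$ such that $u$ spreads if and only if, at some time, $u>(1+\theta)/2$ on a closed ball of radius $r_0$ in $\Omega$. In particular, spreading is an open condition.*

*Proof.* By truncation we may assume that $\psi$ has compact support in $\Omega^*$. Choose a box $D$ containing this support, with $\overline D\subset\Omega^*$. Solve the equation in $D$ from $\psi$, with the Robin condition on $\partial D\cap\partial\Omega$ and zero values on the other faces. This gradient flow converges along some $t_n\to\infty$ to a steady state $W$ of $D$ with $E(W)<0$. Hence $\max W>\theta$.

Extended by zero, $W$ is a continuous subsolution in $\Omega$. The solution $\underline u$ with datum $W$ increases to a steady state $U$, and $\underline u(\cdot,1)>W$ on $\Omega^*$. For small translations $y$ preserving $\Omega$ we thus have $W(\cdot+y)\le\underline u(\cdot,1)$, whence $U(\cdot+y)\le U$. So $U$ is invariant under these translations. Since $\sup U>\theta$, it is active, or equals $1$ in $\mathbb R^N$.

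By comparison and continuous dependence, $u(\cdot,t_0+t_n+1)\ge W$ for large $n$. Thus $u$ spreads.

For the second claim, note that $\frac{1+\theta}2\min\{1,(r_0-|x-y|)_+\}$ has negative energy when $r_0$ is large, and that $\Phi_-(\infty)=1$. ∎

We next split off the tail of the datum. Suppose $u_0\le a_0<\alpha$ outside $B_R(y)$. Let $z$ be the solution with datum $\min(u_0,a_0)$, and let $v=u-z$. For some $\kappa\in(0,\lambda_-^2)$,
$$0\le z\le a_0e^{-2\kappa t},\qquad 0\le v\le Ce^{(K+1)t-|x-y|},\tag{1}$$
where $C$ depends only on $R$ and $\|u_0\|_\infty$. The second bound follows from $v_t\le\Delta v+Kv$, using as barrier the exponential plus its mirror image in $\partial\Omega$.

We have
$$v_t=\Delta v+f(v)+h,\qquad h=f(u)-f(z)-f(v),\qquad |h|\le2K\min(z,v).$$
Use $\min(z,v)\le z^{1-s}v^s$ with small $s>0$. After decreasing $\kappa$, we get $\|h\|_2+\|z_t\|_\infty\le Ce^{-2\kappa t}$ for $t\ge1$. Set
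$$\omega(t)=\|v_t\|_2+e^{-\kappa t},\qquad A(t)=\{x\in\overline\Omega:u(x,t)\ge\delta\}.$$

From now on $u$ is a transition solution, unless stated otherwise. Then $A(t)$ is nonempty, and it is compact for large $t$.

**Lemma 3.**

*(a) $\int_1^\infty\omega^2\,dt<\infty$ and $\|u_t\|_\infty\to0$.*

*(b) If $0<\delta_1<\delta_2<\alpha$, then for large $t$ the set $\{u\ge\delta_1\}$ lies within a fixed distance of $\{u\ge\delta_2\}$.*

*(c) There is $L$ such that, for each $\varepsilon>0$ and all sufficiently large $t,t'$, the Hausdorff distance between $A(t)$ and $A(t')$ is at most $L+\varepsilon|t-t'|$. In particular, $A(t)\subset B_{o(t)}$.*

*Proof.* (a) Lemma 2 gives $E(v(t))\ge0$, while
$$\frac d{dt}E(v)\le-\tfrac12\|v_t\|_2^2+\tfrac12\|h\|_2^2.\tag{2}$$
This gives integrability. Uniform continuity of $v_t$ gives the second assertion.

It follows that translates of $u(\cdot,t_n)$, with $t_n\to\infty$, converge locally along subsequences to steady states of $\mathbb H$ or $\mathbb R^N$. We call these *limit states*.

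(b) Otherwise there is a nonzero limit state bounded by $\delta_2<\alpha$, which is impossible.

(c) Take the distance $L$ given by (b) for $\delta$ and $2\delta$. If $t$ is large and $|t-t'|\le L/\varepsilon$, then (a) gives $\{u(\cdot,t)\ge2\delta\}\subset A(t')$. The same holds with $t,t'$ exchanged, so the Hausdorff distance is at most $L$. Iterate. ∎

## 3. Confinement parallel to the boundary

Call a unit vector $e$ *tangential* if $\Omega+e=\Omega$. Let $x'$ be the tangential part of $x$, so that $x'=x$ in $\mathbb R^N$. For tangential $e$ put
$$\Sigma_\mu=\{x\in\Omega:x\cdot e>\mu\},\qquad x^\mu=x+2(\mu-x\cdot e)e,\qquad w_\mu(x,t)=u(x^\mu,t)-u(x,t).$$
For compactly supported data, the classical reflection argument gives $w_\mu\ge0$ for large $\mu$ (see [DP]). The following substitute holds without compact support.

**Lemma 4.** *There is $\mu_*$ such that $w_\mu\ge-e^{-\kappa t}$ on $\Sigma_\mu$ for all $t>0$, all $\mu\ge\mu_*$ and all tangential $e$.*

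*Proof.* **Step 1: the heat kernel.** Let $d(x)=\min(x\cdot e-\mu,1)$, multiplied by $\min(x_N,1)$ if $\Omega=\mathbb H$ and $b=0$. Let $P_\tau$ be the heat kernel of $\Sigma_\mu$, with zero values on $\{x\cdot e=\mu\}$ and our condition on $\partial\Omega$. For $\tau\ge1$,
$$P_\tau(x,y)\ge c\,\tau^{-N/2-2}d(x)d(y)e^{-|x-y|^2/4\tau},\qquad\int P_\tau(x,y)\,dy\le d(x).\tag{3}$$
Indeed, $P_\tau$ is a product of one-dimensional kernels. With $g_\tau$ the Gaussian kernel, the half-line kernel is
$$g_\tau(x-y)-g_\tau(x+y)+2\int_0^\infty e^{-s}\big[g_\tau(x+y)-g_\tau(x+y+bs)\big]ds.\tag{4}$$
For $b=0$ this equals $g_\tau(x-y)(1-e^{-xy/\tau})$. For $b>0$ the last term is at least $c\tau^{-1}g_\tau(x+y)$ with $c\le1$, so (4) is at least $c\tau^{-1}g_\tau(x-y)$.

**Step 2: the induction.** Fix $\varepsilon<1/2$ with $(4K+13)\varepsilon<\kappa/2$. Let $n_0$ be a large integer; in particular, $A(t)\subset B_{\varepsilon n}$ whenever $n\ge n_0$ and $n/2\le t\le n+1$. By (1), choose $\mu_{n_0}>0$ such that $u\le e^{-\kappa t}$ for $|x|\ge\mu_{n_0}$ and $t\le n_0$. Put $\mu_{n+1}=\mu_n+n^{-2}$.

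We prove by induction that the asserted inequality holds for $\mu\ge\mu_n$ and $t\le n$. This is true for $n=n_0$, and it proves the lemma with $\mu_*=\lim\mu_n$.

Assume it for $n$, and let $\mu\ge\mu_{n+1}$. It suffices to show that
$$w_\mu\ge0\quad\text{on }(\Sigma_\mu\cap B_{\varepsilon n})\times[n,n+1].\tag{5}$$
Indeed, then $q\le-\kappa$ wherever $w_\mu<0$, and the maximum principle completes the step. We may assume $\mu\le\varepsilon n$. Put $s=(1-\varepsilon)n$.

**Step 3: a positive value.** We claim that $w_\mu(\cdot,s)\ge n^{-4}$ somewhere in $\Sigma_\mu\cap B_{5\varepsilon n}$.

Suppose not. Take a point where $u(\cdot,s)\ge3\delta$, and reflect it if it is not in $\overline\Sigma_\mu$. This gives $x_0\in\overline\Sigma_\mu$ with $|x_0|\le3\varepsilon n$ and $u(x_0,s)\ge3\delta-n^{-4}$.

For $x\in\overline\Sigma_\mu$ with $x+2n^{-2}e\in B_{5\varepsilon n}$, we have at time $s$
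$$u(x+2n^{-2}e)-u(x)=w_{\mu-n^{-2}}(x)-w_\mu(x+2n^{-2}e)\ge-e^{-\kappa s}-n^{-4}.$$
Apply this $\lceil\varepsilon n^3/2\rceil$ times, starting at $x_0$. We reach a point outside $B_{\varepsilon n}$ where $u\ge3\delta-O(1/n)>\delta$. This contradiction proves the claim.

**Step 4: conclusion.** The function $w_\mu(\cdot,s)$ is uniformly Lipschitz, and $d\ge c\,w_\mu^2$. Hence Step 3 gives
$$\int_{\Sigma_\mu\cap B_{6\varepsilon n}}d\,(w_\mu(\cdot,s))_+\ge n^{-C}.$$
For $t\in[n,n+1]$, the number $\tau=t-s$ lies in $[\varepsilon n,2\varepsilon n]$. By comparison,
$$w_\mu(t)\ge e^{-K\tau}P_\tau(w_\mu(s))_+-e^{K\tau}P_\tau(w_\mu(s))_- .$$
For $|x|\le\varepsilon n$, (3) now gives
$$w_\mu(x,t)\ge d(x)\big[n^{-C}e^{-(2K+13)\varepsilon n}-e^{2K\varepsilon n-\kappa n/2}\big]\ge0 .$$
This is (5). None of the largeness conditions on $n_0$ depends on $e$ or $\mu_{n_0}$. ∎

**Lemma 5.** *There is $R_0$ such that $A(t)\subset\{|x'|\le R_0\}$ for large $t$.*

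*Proof.* Otherwise there are $t_n\to\infty$ and points $x_n$ maximizing $|x'|$ on $A(t_n)$, with $|x_n'|\to\infty$ and $x_n'/|x_n'|\to e$. Let $U\not\equiv0$ be a limit state centred at $x_n$, or at $x_n'$ if the distance to the boundary stays bounded.

By Lemma 4, $U$ is nonincreasing in every tangential direction $\tilde e$ with $\tilde e\cdot e>0$. So its only tangential variable is $x\cdot e$. Also $U\le\delta$ for $x\cdot e>0$, and hence $U\to0$ as $x\cdot e\to\infty$.

By Lemma 1(c), the limit of $U$ as $x\cdot e\to-\infty$ is a nonzero stable state depending at most on $x_N$. By Lemma 1(b) it is active, $1$, or $\alpha$. The first two cases imply spreading, by Lemma 2. In the last case $U\le\alpha$ is a bounded entire subharmonic function of at most two variables. It is therefore constant, a contradiction. ∎

**Proof of Theorem 2(a).** We use the following theorem of Földes and Poláčik [FP]. Let $f\in C^1$ and $f(0)=0>f'(0)$. Let $v\ge0$ be a bounded solution of $v_t=\Delta v+f(v)+h$ on $\mathbb R^N$, with $\sup_tv(x,t)\to0$ as $|x|\to\infty$. If $e^{\nu t}h$ is bounded in a Hölder norm for some $\nu>0$, then $v$ converges uniformly to $0$ or to a ground state.

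Our $v$ has this uniform decay by Lemmas 5 and 3(b), together with (1). For $t\ge1$ the function $h$ is uniformly Lipschitz and exponentially small, so the Hölder condition follows by interpolation. The limit is nonzero because $\|u\|_\infty\ge\alpha$. ∎

## 4. There is only one bump

Let $\Omega=\mathbb H$ and $\rho(t)=\max\{x_N:x\in A(t)\}$ for large $t$. By (1), $\rho$ is bounded on bounded time intervals.

**Lemma 6.** *If $\rho(t_n)\to\infty$, every limit state $U$ centred at $\rho(t_n)e_N$ is a ground state of $\mathbb R^N$.*

*Proof.* We have $U\not\equiv0$, and $U\le\delta$ outside the half-cylinder $\{|x'|\le R_0,\ x_N\le0\}$. By Lemma 3(b), $U$ tends to zero as the distance to this half-cylinder tends to infinity.

We apply the method of moving planes to $U(x',2\nu-x_N)-U(x)$ on $\{x_N>\nu\}$. By the maximum principle, this function is nonnegative as soon as it is nonnegative on the compact set $\{|x'|\le R_0,\ \nu\le x_N\le0\}$. So it is nonnegative for $\nu\ge0$. By the strong maximum principle and Hopf's lemma, we can keep decreasing $\nu$ unless the function vanishes identically.

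If that happens, $U$ is symmetric about a plane $x_N=\nu$ and therefore decays in all directions. Otherwise $U$ is nonconstant and nonincreasing in $x_N$. This is impossible for $N=1$. For $N\ge2$, its limit as $x_N\to-\infty$ would be a stable ground state of $\mathbb R^{N-1}$, contrary to Lemma 1. ∎

Fix a nonzero, radially nonincreasing $\chi\in C_c^\infty(B_1)$. The Hessian of $V*\chi$ at $0$ is $-N^{-1}(\int\nabla V\cdot\nabla\chi)I$, which is negative definite uniformly on $\mathcal V$. So when $\rho(t)$ is large, Lemma 6 and the implicit function theorem give a $C^1$ centre $p(t)$ for the top bump, with
$$\int u(x,t)\nabla\chi(x-p(t))\,dx=0,\qquad|\dot p|\le C\min(\|u_t\|_\infty,\omega).\tag{6}$$
Put $\xi=p_N$, so that $\xi=\rho+O(1)$.

There is a constant $L_1\ge|p'|$ such that $A(t)=A_1(t)\cup A_2(t)$, where $A_1(t)\subset B_{L_1}(\xi e_N)$ and $A_2(t)$ lies below this ball, at a distance tending to infinity with $\xi$.

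**Lemma 7.** *$A_2(t)$ is empty whenever $\rho(t)$ is sufficiently large.*

The reason is that, at height $\mu$, a lower bump exerts an attraction of order at least $e^{-\lambda\mu}$, while the effect of the boundary is of order $e^{-2\lambda\mu}$. The proof only needs the exponents $1.2$ and $1.8$.

*Proof.* Suppose $A_2(\bar t)\neq\emptyset$ along a sequence of times with $\mu:=\xi(\bar t)\to\infty$. All limits below refer to this sequence.

Let $s$ be the last time before $\bar t$ at which $\xi=\mu/2$. Let $T\le\bar t$ be the first time after $s$ at which $\xi=\mu$. Then $s\to\infty$. By Lemma 3(c), $A_2\ne\emptyset$ throughout $[s,\bar t]$. For $t\in[s,T]$ and $0\le y_N\le\mu$ define
$$w(y,t)=u(y',\mu-y_N,t)-u(y',\mu+y_N,t),$$
$$A^+(t)=\{y:\ y_N\ge0,\ y+\mu e_N\in A(t)\}\subset B_{L_1}.$$

Let $t_1\le T$ be the supremum of the times up to which $w\ge0$ on $A^+$. Then $A^+(t_1)\ne\emptyset$. This is clear if $t_1=T$. If $t_1<T$, it holds because emptiness would persist for nearby times. Hence $\xi(t_1)\ge\mu-L_1$, and (6) gives $(t_1-s)/\mu\to\infty$.

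**Step 1: the negative part.** On $[s,t_1]$ we have $q\le-\lambda_-^2$ wherever $w<0$. Therefore
$$w_t\ge\Delta w-q^*w,\qquad q^*:=\max(-q,\lambda_-^2).$$
Since $u\le\delta$ for $x_N\ge\mu+L_1$, comparison gives
$$u(y',2\mu,t)\le\delta\big(e^{-\lambda_-(\mu-L_1)}+e^{-\lambda_-^2(t-s)}\big).$$
Let
$$\beta=C\big(e^{-\lambda_-(2\mu-y_N)}+e^{-\lambda_-^2(t-s)}\big),\qquad W=w+\beta .$$
Then $W_t\ge\Delta W-q^*W$. For a fixed large $C$, $W\ge0$ on the parabolic boundary of the slab, so $W\ge0$ throughout. For bounded $y$ and $t\in[t_1-1,t_1]$, this gives
$$w\ge-\beta\ge-Ce^{-1.8\lambda\mu}.\tag{7}$$

**Step 2: the positive part.** Let $D=\mu-\max_{A_2(t_1)}x_N$, so that $D\le\mu$ and $D\to\infty$. Put $\tau=D/(2\lambda)$ and $t_0=t_1-1-\tau>s$. By Lemma 3(c), for $t\in[t_0,t_1]$ the set $A(t)$ is within Hausdorff distance $o(D)$ of $A(t_1)$. Consequently:

- $q^*\le\lambda_+^2$ in a slab $o(D)\le y_N\le D-o(D)$;
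- $A(t_0)$ contains a point $x$ with $|x'|\le R_0$ and $\mu-x_N=D+o(D)$.

Fix $r$ such that the first Dirichlet eigenvalue $\Lambda$ of $B_r$ is at most $\lambda^2/10$, and let $\varphi>0$ be the eigenfunction. At time $t_0$ we have $W\ge c>0$ on $B_r((\mu-x_N-r-1)e_N)$. Indeed, limit states at $x$ are positive, while the reflected term tends to zero by Lemma 3(b).

Move the centre $Y(t)$ of this ball at constant speed $\nu=2\lambda+o(1)$, so that it reaches $(r+1)e_N$ at time $t_1-1$. The function
$$H(t)\,e^{\nu(y_N-Y_N(t))/2}\varphi(y-Y(t)),\qquad -\frac{H'}H=\frac{\nu^2}4+\Lambda+\sup_{B_r(Y(t))}q^*,$$
is a subsolution in the moving ball and vanishes on its boundary. It starts below $W$ if $H(t_0)$ is a small constant. The integral of $-H'/H$ over $[t_0,t_1-1]$ is at most
$$\big(1+0.1+1.21+o(1)\big)\lambda^2\tau=(1.155+o(1))\lambda D .$$
After subtracting $\beta$, we obtain, for large $\mu$,
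$$w(\cdot,t_1-1)\ge e^{-1.2\lambda\mu}\quad\text{on }B_{r/2}((r+1)e_N).\tag{8}$$

**Step 3: contradiction.** Take a large fixed box resting on $\{y_N=0\}$, and the time interval $[t_1-1,t_1]$. There write $w=w^+-w^-$, where $w^\pm$ solve the linear equation of $w$ with parabolic boundary values $w_\pm$. Both vanish on $\{y_N=0\}$.

By (7), (8), Hopf's lemma and the boundary gradient estimate, on the upper half of $B_{L_1+1}$ we have
$$w(y,t_1)\ge\big(ce^{-1.2\lambda\mu}-Ce^{-1.8\lambda\mu}\big)y_N .$$
The coefficient is positive for large $\mu$. By continuity in $C^1$, positivity on this half-ball persists for slightly later times. Hence $t_1=T$.

But at time $T$, (6) says that $\int_{y_N>0}w\,\partial_N\chi(y-p')\,dy=0$. This is impossible, since $w>0$ on the upper half-ball and $\partial_N\chi\le0$ there, not identically zero. ∎

**Proof of Theorem 2(b).** Pass to a subsequence along which $\rho(t_n)$ is bounded or tends to infinity. By Lemmas 5 and 7, $A(t_n)$ has bounded diameter in both cases. Lemma 3(b) then turns local convergence to a limit state into uniform convergence, and shows that the limit decays. ∎

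## 5. Sharpness, and the half-line

**Proof of Theorem 1.** As in [P1], the mechanism is the instability of ground states.

Let $u\le\tilde u$ be distinct transition solutions. Then $w=\tilde u-u>0$ on $\Omega^*$. By Theorem 2(a),(b), every sequence of times tending to infinity has a subsequence along which $u$ and $\tilde u$, after a common translation, converge uniformly to ordered ground states. These coincide by Lemma 1(d). Thus $\|w(t)\|_\infty\to0$.

For large $t$ put $m(t)=\min_{A(t)}w(\cdot,t)>0$. Since $m\to0$, there are integers $t_n\to\infty$ with
$$m(t_n+j)\le m(t_n)\quad\text{for all }j\in\mathbb N .$$
Pass to a subsequence such that $u(\cdot+y_n,t_n)$ converges uniformly to a ground state $U$.

The functions $W_n(x,t)=w(x+y_n,t_n+t)/m(t_n)$ solve linear equations whose potentials converge to $f'(U)$, uniformly for bounded $t$. Also $W_n(\cdot,0)\ge\mathbf 1_{\{U\ge2\delta\}}$. Hence $\liminf W_n\ge Z$ locally uniformly for $t>0$, where $Z$ solves $Z_t=\Delta Z+f'(U)Z$ on the limit domain with this indicator as datum.

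The essential spectrum of $-\Delta-f'(U)$ is $[\lambda^2,\infty)$. By Lemma 1(b), this operator has a negative principal eigenvalue, with a positive eigenfunction. So for some integer $j$ we have $Z(\cdot,j)\ge2$ on $\{U\ge\delta/2\}$. This set contains $A(t_n+j)-y_n$ for large $n$. Thus $m(t_n+j)>m(t_n)$, a contradiction.

For the family $\sigma\phi$, the vanishing and spreading parameters form relatively open intervals. Small $\sigma$ gives vanishing. Since $f(s)\ge-Cs$ for all $s\ge0$, we have $u(\cdot,1)\ge\sigma e^{-C}e^{\Delta}\phi$, so large $\sigma$ gives spreading by Lemma 2. By the first part, exactly one parameter remains.

Finally, (4) and Duhamel's formula show that the solution at a fixed positive time is continuous in $(u_0,b)$, in the supremum norm. It is nondecreasing in both by comparison. The finite-time criteria for vanishing and spreading give the last assertion. ∎

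**Proof of Theorem 2(c).** Here $\mathcal V=\{V\}$. Let $\mathcal Z$ be the set of $\zeta$ for which $V(\cdot-\zeta)$ satisfies the boundary condition. It is closed in $\mathbb R$ and contained in $(0,\infty)$.

Take $\chi$ with small support. By Theorem 2(b), (6) then defines $\xi(t)$ for all large $t$, and $\|u-V(\cdot-\xi)\|_\infty\to0$. Finite limit points of $\xi$ lie in $\mathcal Z$.

Suppose that $\xi$ has no limit in $(0,\infty]$. Then it crosses a nondegenerate compact interval $I\subset\mathcal Z$ infinitely often. We exclude this by Łojasiewicz's argument.

When $\xi\in I$, the function $r=v-V(\cdot-\xi)$ satisfies the boundary condition, and
$$r_{xx}+qr=v_t-h,\qquad\int r\,\chi'(\cdot-\xi)=O(\omega).$$
Decaying solutions of the linearized equation are multiples of $V'$, and $\int V'\chi'>0$. So Lemma 1(e) gives, by contradiction, $\|r\|_{H^1}\le C\omega$ for large $t$.

The critical points $V(\cdot-\zeta)$, $\zeta\in I$, have a common energy $E_I$. Thus $H=E(v)-E_I+e^{-2\kappa t}$ satisfies $|H|\le C\omega^2$ when $\xi\in I$. By (2), $\dot H\le-c\omega^2$ for all large $t$.

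Since $\xi$ spends infinite time in $I$ and $\omega\in L^2$, $H$ decreases to $0$. When $\xi\in I$ we therefore have
$$|\dot\xi|\le C\omega\le-C\frac d{dt}\sqrt H .$$
The right side is integrable, which excludes infinitely many crossings.

Now let $u$ spread, with $u_0\in X$. If $b=0$, then $\Phi_-=\Phi_+$ and there is nothing to prove. If $b>0$, let $\varphi_s$ solve $\varphi''+f(\varphi)=0$ with $\varphi(0)=s$ and $\varphi'(0)=s/b$. Here $f$ is made globally Lipschitz by modifying it outside $[0,\max(1,\|u_0\|_\infty)]$.

- If $\varphi_s\not\to1$, there is $l>0$ with $\varphi_s(l)\notin[\Phi_-(l),1]$. Then $u(l,t)\neq\varphi_s(l)$ for large $t$.
- If $\varphi_s\to1$, then (1) gives $u<\varphi_s$ for large $x$, locally uniformly in $t$.

By the zero-number theorem [A], the number of zeros of $u-\varphi_s$ on $[0,l]$, respectively $[0,\infty)$, is eventually finite and nonincreasing, and it drops whenever there is a multiple zero. (The factor $e^{-x/b}$ turns the Robin condition into a Neumann condition.) A multiple zero occurs whenever $u(0,t)=s$.

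Hence $u(0,t)$ eventually avoids each given level, so it converges to some $s$. Every limit of time translates of $u$ has the Cauchy data of $\varphi_s$ on $x=0$, and equals $\varphi_s$ by unique continuation. Since $\varphi_s\ge\Phi_-$, it is active. ∎

## 6. The motion of the bump

Let $\Omega=\mathbb H$ and $f\in C^{1,\gamma}_{\rm loc}$. Put
$$g(s)=f(s)+\lambda^2s=O(s^{1+\gamma}),\qquad\Theta(\xi)=\xi^{-(N-1)/2}e^{-2\lambda\xi}.$$

We first note that $\omega\to0$. Indeed,
$$(v_t)_t=\Delta v_t+f'(u)v_t+(f'(u)-f'(z))z_t,$$
and by (1) the last term has $L^2$ norm at most $Ce^{-\kappa t}$. Hence $\frac d{dt}\|v_t\|_2^2\le C\omega^2$, and Lemma 3(a) gives the claim.

Next, $a$ is continuous and positive on $\mathcal V$. Continuity follows from the uniform bounds $V\le C_\ell e^{-\ell|x|}$, valid for every $\ell<\lambda$. For positivity, let $I(s)=\int V(y',s)\,dy'$. Then $-I''+\lambda^2I=\int g(V)\,dy'$, so $e^{\lambda s}I(s)\to a(V)/(2\lambda)$. On the other hand, $I$ is a positive decaying solution of $I''=(\lambda^2+O(e^{-cs}))I$, so this limit is positive.

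The key point below is that errors of size $\omega^2$ are integrable in time, and so have a finite total effect on $\xi$. This is why no nondegeneracy of $V$ is needed.

**Proposition 8.** *Consider time intervals on which $1/\xi$, $\omega$ and $\|u-V_t(\cdot-p)\|_\infty$ are sufficiently small, where $V_t\in\mathcal V$. Let $o(1)$ denote quantities tending to zero with these three. There is an absolutely continuous $\eta=\xi+o(1)$ with*
$$\dot\eta=(\Gamma(V_t)+o(1))\,\Theta(\xi)+O\big(\omega\sqrt{\Theta(\xi)}+\omega^2\big).\tag{9}$$
*If $b\lambda>1$, or if $b\lambda=1$ and $N\ge2$, then*
$$\dot\eta\le C\xi\omega^2.\tag{10}$$
*For $j<N$ there are $\eta_j=p_j+o(1)$ with $|\dot\eta_j|\le C\omega^2$.*

*The same holds, with uniform constants, for uniformly bounded solutions with smooth compactly supported data, on taking $z=h=0$ and $\omega=\|u_t\|_2$.*

*Proof.* **Step 1: tails.** Fix $\ell<\lambda$ with $(2+\gamma)\ell>2\lambda$. Let
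$$\psi=C\big(e^{-\ell|x-p|}+e^{-\ell|x-\bar p|}\big),$$
where $\bar p$ is the mirror image of $p$. Then $\Delta\psi\le\ell^2\psi$, and $\partial_N\psi=0$ on $\partial\mathbb H$. For a fixed large $C$, the function $v$ is so small on $\{v>\psi\}$ that $f(v)\le-\ell^2v$ there.

Testing $\Delta v+f(v)=v_t-h$ with $v_2=(v-\psi)_+$ gives
$$v=v_1+v_2,\qquad0\le v_1\le Ce^{-\ell|x-p|},\qquad\|v_2\|_{H^1}\le C\omega.\tag{11}$$
Dominated convergence, elliptic regularity and interpolation give $\|v\|_{H^2}\le C$ and $\|v-V_t(\cdot-p)\|_{H^1}=o(1)$. Moreover,
$$(-\Delta+\lambda^2)v=S+S_1,\qquad S=g(v_1),\quad|S|\le Ce^{-(1+\gamma)\ell|x-p|},\quad\|S_1\|_2\le C\omega .$$

**Step 2: the solution near the boundary.** Take the Fourier transform in $x'-p'$, with dual variable $k$ and measure $d\bar k=(2\pi)^{1-N}dk$. For $N=1$ only $k=0$ occurs. Put
$$m=\sqrt{\lambda^2+|k|^2},\qquad\varrho=\frac{1-bm}{1+bm}.$$
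Then
$$\hat v(k,x_N)=\int_0^\infty\frac{e^{-m|x_N-s|}-\varrho\,e^{-m(x_N+s)}}{2m}\,(\hat S+\hat S_1)(k,s)\,ds.\tag{12}$$

Fix $m_0\in(\lambda,(1+\gamma)\ell)$, and let $\bar J(k)=\int_0^\infty e^{-\min(m,m_0)s}|\hat S(k,s)|\,ds$. The bound on $S$ gives $\bar J\le Ce^{-m\xi}$ for $m\le m_0$. Minkowski's inequality and Plancherel's theorem give $\|\bar J\|_{L^2(m\ge m_0)}\le Ce^{-m_0\xi}$. The same expression formed with $S_1$ has $L^2$ norm $O(\omega)$.

By Laplace's method,
$$\int e^{-2m\xi}\,d\bar k\sim\Big(\frac\lambda{4\pi}\Big)^{(N-1)/2}\Theta(\xi).\tag{13}$$
Thus $\|\bar J\|_2\le C\sqrt\Theta$, and (12) yields
$$\|v\|_{H^1(0<x_N<1)}\le C(\sqrt\Theta+\omega).\tag{14}$$

**Step 3: the force.** Define
$$\mathcal F=\int_{\partial\mathbb H}\Big(\tfrac12(\partial_Nv)^2-\tfrac12|\nabla'v|^2-G(v)\Big).$$
Multiply the equation by $\partial_Nv$ and use $\|h\|_2\le C\omega^2$. This gives
$$\int_{\mathbb H} v_t\,\partial_Nv=-\mathcal F+O(\omega^2).\tag{15}$$

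Let $J=\int_0^\infty e^{-ms}\hat S\,ds$, and define $J_1$ likewise from $S_1$. By (12), on the boundary we have $\partial_N\hat v=(J+J_1)/(1+bm)$ and $\hat v=b\,\partial_N\hat v$. Also $G(v)=\lambda^2v^2/2+O(v^{2+\gamma})$, and (11) gives $\int_{\partial\mathbb H}v^{2+\gamma}=o(\Theta/\xi)+O(\omega^2)$. Hence
$$\mathcal F=\tfrac12\int\varrho\,|J+J_1|^2\,d\bar k+o(\Theta/\xi)+O(\omega^2).$$

For $m\le m_0$, dominated convergence gives
$$e^{m\xi}J(k)=\int_{y_N>-\xi}e^{-my_N-ik\cdot y'}S(p+y)\,dy=a(V_t)+o(1)+O(|k|).$$
With (13), we conclude that
$$\mathcal F=\big(\Gamma(V_t)\|\partial_NV_t\|_2^2+o(1)\big)\Theta+O(\omega\sqrt\Theta+\omega^2).\tag{16}$$

If $b\lambda=1$ and $N\ge2$, then $\varrho\le-c\min(|k|^2,1)$. Use $|J+J_1|^2\ge\frac12|J|^2-|J_1|^2$, and keep only $|k|\le\xi^{-1/2}$ in the term containing $J$. This gives
$$\mathcal F\le-c\,\Theta/\xi+C\omega^2.\tag{17}$$
If $b\lambda>1$, (17) follows directly from (16).

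**Step 4: the velocity.** Let $v^\sharp=\zeta(x_N)v$, extended by zero to $\mathbb R^N$. Here $\zeta$ is a smooth cutoff that vanishes near $0$ and equals $1$ on $[1,\infty)$. By (14),
$$\|\Delta v^\sharp+f(v^\sharp)\|_2\le C(\omega+\sqrt\Theta).$$
Write
$$\tilde v(y,t):=v^\sharp(y+\xi(t)e_N,t)=v_{\rm e}+v_{\rm o},$$
where $v_{\rm e}$ is even and $v_{\rm o}$ is odd in $y_N$. We claim that
$$\|v_{\rm o}\|_{H^1}\le C(\omega+\sqrt\Theta).\tag{18}$$

We have $\|\Delta v_{\rm o}+qv_{\rm o}\|_2\le C(\omega+\sqrt\Theta)$, with $q=f'(V_t(\cdot-p'))+o(1)$ uniformly. By (6), $\int v_{\rm o}\,\partial_N\chi(\cdot-p')=O(\omega)$. If (18) failed, Lemma 1(a),(e) would give $V\in\mathcal V$ and a nonzero odd $H^1$ solution of $\Delta w+f'(V)w=0$ orthogonal to $\partial_N\chi$.

But $-\partial_NV$ is a positive Dirichlet eigenfunction on $\{y_N>0\}$, so $0$ is the principal eigenvalue there and is simple. Thus $w$ is a multiple of $\partial_NV$, whereas $\int\partial_NV\,\partial_N\chi>0$. This proves (18).

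Put $M=\|\partial_Nv^\sharp\|_2^2$ and $P=\int v_{\rm o}\,\partial_Nv_{\rm e}$. By Step 1 and (18),
$$M=\|\partial_NV_t\|_2^2+o(1),\qquad\dot M=-2\int v^\sharp_t\,\partial_N^2v^\sharp=O(\omega),\qquad P=O(\omega+\sqrt\Theta).$$
The chain rule, parity and integration by parts give
$$\int v^\sharp_t\,\partial_Nv^\sharp+M\dot\xi=\int\tilde v_t\,\partial_N\tilde v=\dot P+2\int\partial_tv_{\rm e}\,\partial_Nv_{\rm o}.$$
By (6), $\|\partial_tv_{\rm e}\|_2\le C\omega$. Therefore (14), (15) and (18) show that $\eta=\xi-P/M$ satisfies
$$\dot\eta=\mathcal F/M+O(\omega\sqrt\Theta+\omega^2).$$
Now (16) gives (9), and (17) with Young's inequality gives (10).

For $j<N$, repeat this step in $\mathbb H$ without a cutoff, reflecting in the plane $x_j=p_j$. The odd part satisfies the boundary condition, and the same argument bounds its $H^1$ norm by $C\omega$. The force is absent, since $\int(\Delta v+f(v))\partial_jv=0$. This gives $\dot\eta_j=O(\omega^2)$. ∎

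### Proof of Theorem 3

If $\rho$ is bounded, then $u$ is trapped. Suppose that $\rho$ is unbounded. By Section 4, Proposition 8 applies whenever $\xi\ge\xi_0$, for a large fixed $\xi_0$.

**The case $b\lambda\ge1$.** On each interval where $\xi\ge\xi_0$, (10) gives $\dot\eta\le C\omega^2\eta$. Since $\omega\in L^2$, Gronwall's inequality bounds $\xi$ uniformly, a contradiction. So all transition solutions are trapped.

**The case $b\lambda<1$.** Here $\Gamma\ge c>0$ on $\mathcal V$, so (9) gives
$$\dot\eta\ge c\,\Theta-C\omega^2.\tag{19}$$
Thus $\xi$ can decrease by at most a fixed constant while it exceeds $\xi_0$. Being unbounded, it tends to infinity, and $u$ drifts. This proves (a).

**The law of motion.** For $j<N$, the $p_j$ converge because $\dot\eta_j\in L^1$.

Let $\Gamma_-$ and $\Gamma_+$ be the lower and upper limits of $\Gamma(V_t)$, and let $\varepsilon>0$. The functions $\eta_\pm=\eta\pm C_\varepsilon\int_t^\infty\omega^2$ equal $\xi+o(1)$. For suitable $C_\varepsilon$ and large $t$, (9) and Young's inequality give
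$$\dot\eta_+\le(\Gamma_++\varepsilon)\Theta(\eta_+),\qquad\dot\eta_-\ge(\Gamma_--\varepsilon)\Theta(\eta_-).$$
Since $\int_1^sdr/\Theta(r)\sim1/(2\lambda\Theta(s))$, integration yields
$$\Gamma_--o(1)\le\frac{\xi^{(N-1)/2}e^{2\lambda\xi}}{2\lambda t}\le\Gamma_++o(1).$$
Taking logarithms, and using $\ln\xi=\ln\ln t-\ln(2\lambda)+o(1)$, proves (c).

**The case $b=0$.** For a ground state $U$ of $\mathbb H$, the identity behind (15) gives $\int_{\partial\mathbb H}(\partial_NU)^2=0$, contrary to Hopf's lemma. This is the classical argument of [EL]. So no solution is trapped.

**Existence of drifting solutions for $b\lambda<1$.** By Theorems 1 and 2(a), $\mathcal V\ne\emptyset$. Let $V_0$ minimize the whole-space energy on the compact set $\mathcal V$, with minimum $E_0$. Put
$$\phi_R(x)=\zeta_0\Big(\frac{x-Re_N}R\Big)V_0(x-Re_N),$$
where $\zeta_0\in C_c^\infty(B_{1/2})$ is a cutoff equal to $1$ near $0$. Let $u^R$ be the transition solution in $\mathbb H$ with datum $\sigma_R\phi_R$.

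We use the following observation. Suppose that uniformly bounded data, translated by points receding from the boundary, converge locally uniformly and are at most $\delta$ outside a fixed ball. If the limiting whole-space solution spreads or vanishes, then eventually so do the approximating solutions. This follows from Lemma 2 for spreading, and from (1) for vanishing.

By Theorem 1, $\sigma V_0$ gives vanishing in $\mathbb R^N$ for $\sigma<1$ and spreading for $\sigma>1$. Hence, as $R\to\infty$,
$$\sigma_R\to1,\qquad E(u^R(0))\to E_0,\qquad\|u_t^R(0)\|_2\to0 .$$

Let $[0,T_R)$ be the maximal interval on which $u^R(t)$ is at uniform distance less than $\delta/2$ from some $V(\cdot-y)$ with $V\in\mathcal V$ and $y_N\ge R/2$. Take any $t_R\in[0,T_R)$, with corresponding centres $y_R$. Along a subsequence, $u^R(\cdot+y_R,t_R)$ converges locally uniformly to some $\bar u_0\in X$.

By the observation, the whole-space solution $\bar u$ with this datum is a transition solution. It converges to a ground state by Theorem 2(a). Since $G(s)\ge cs^2$ on $[0,\delta]$, lower semicontinuity gives $\bar u_0\in H^1$ and
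$$E_0\le\lim_{t\to\infty}E(\bar u(t))\le E(\bar u_0)\le\liminf E(u^R(t_R))\le\limsup E(u^R(t_R))\le E_0 .$$
So $\bar u$ is stationary, and $\bar u_0$ is a ground state. Equality also shows that no $L^2$ mass is lost at infinity. By the uniform Lipschitz bound, the convergence to $\bar u_0$ is therefore uniform.

Since $t_R$ was arbitrary, the distance of $u^R(t)$ to the translates of $\mathcal V$ tends to zero uniformly on $[0,T_R)$, and $\int_0^{T_R}\|u^R_t\|_2^2\to0$. The inequality $\frac d{dt}\|u_t\|_2^2\le2K\|u_t\|_2^2$ then gives $\sup_{[0,T_R)}\|u^R_t\|_2\to0$.

Thus Proposition 8 and (19) apply on $[0,T_R)$, and give $\xi\ge R-o(1)$. By continuity, $T_R=\infty$ for large $R$. Such a solution is not trapped, because bounded $\xi$ would contradict (19). It therefore drifts, which completes the proof of (b). ∎
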